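# Purity of semistable local systems without semistable reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du, Liu, Moon and Shimizu proved that, on a semistable formal model, semistability of a $p$-adic local system can be tested at the Shilov points. We determine exactly which log regular models have this property étale locally: those whose local class groups have no torsion prime to $p$. We also prove a purity theorem that needs no model. Every smooth quasi-compact rigid space has a finite set of divisorial points which detects semistability of all local systems on it.

## 1. Introduction

Let $K$ be a complete discretely valued field of mixed characteristic $(0,p)$ with perfect residue field $k$. Put $W=W(k)$ and $K_0=W[1/p]$. A *local system* is an étale $\mathbf Z_p$-local system. A *model* is a normal formal scheme $\mathfrak X$, flat and topologically of finite type over $\mathcal O_K$. Its generic fibre is denoted $X$.

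A *$p$-field* is a complete discretely valued field $L$ of mixed characteristic $(0,p)$ whose residue field has a finite $p$-basis. A local system $\mathbb L$ is *semistable at* $x:\operatorname{Spa}(L,\mathcal O_L)\to X$ if $\mathbb L_x[1/p]$ is a semistable representation of $G_L$ [DLMS, §4.1]. We use three kinds of points:

- *classical points*, for which $L/K$ is finite;
- *Shilov points* of a model, given by the completed local rings at the generic points of its special fibre;
- *divisorial points*, which are the Shilov points of models of affinoid opens (the weakly Shilov points of [BH]).

### Previous results

Tsuji [Ts] proved that on a smooth model crystallinity can be tested at the Shilov points. Moon [Mo] gave a prismatic proof. Du–Liu–Moon–Shimizu [DLMS, Thms. 1.1, 5.1] proved the analogous theorem for semistability on semistable models. Guo–Yang [GY, Thm. 1.1] showed that on such models one may instead test at all classical points.

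Guo [Guo, Thm. D] extended crystalline purity to all regular models. He also announces joint work with Inoue and Yang applying his theorem on regular prisms to log-crystalline local systems. That work may overlap with the regular case of Theorems A and B below. To my knowledge, the singular case, the sharp criterion, and Theorem C are new.

### New results

Give a model the log structure $M=\mathcal O\cap\mathcal O[1/p]^\times$. Call the model *toroidal* if $M$ is fs and log regular in Kato's sense [Ka]. Regular models whose reduced special fibre has normal crossings are toroidal. So are all fs log smooth formal $\mathcal O_K$-schemes with trivial log structure on the generic fibre.

As in [DLMS], we call $\mathbb L$ *$\mathfrak X$-semistable* if it comes from an analytic log prismatic $F$-crystal on $\mathfrak X$ (see §2).

For a closed point $x$, let $Q=M_{\bar x}/\mathcal O_{\bar x}^\times$. Let $\rho_1,\dots,\rho_m:Q^{\rm gp}\to\mathbf Z$ be the primitive nonnegative functionals defining the facets of $Q$. Put
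$$\operatorname{Cl}(Q)=\operatorname{coker}\big((\rho_i):Q^{\rm gp}\to\mathbf Z^m\big),$$
the class group of the toric singularity at $x$. Let $\operatorname{Cl}'_x$ be its subgroup of torsion elements of order prime to $p$.

**Theorem A (sharp purity).** *For a toroidal model $\mathfrak X$, the following are equivalent.*

1. *$\operatorname{Cl}'_x=0$ for every closed point $x$.*
2. *For every étale $\mathfrak U\to\mathfrak X$, a local system on $\mathfrak U_\eta$ is $\mathfrak U$-semistable if and only if it is semistable at the Shilov points of $\mathfrak U$.*
3. *Statement 2 holds for local systems with finite monodromy.*

*Without any condition on $\operatorname{Cl}'_x$, a local system that is semistable at the Shilov points becomes semistable on a finite Kummer étale cover, of degree $|\operatorname{Cl}'_x|$, of an étale neighbourhood of $x$.*

For semistable models $\operatorname{Cl}(Q)=0$, so Theorem A contains the theorem of [DLMS]. It also covers regular normal crossings models with arbitrary multiplicities. For a uniformizer $\pi$, the model $ab=\pi^n$ satisfies these conditions exactly when $n$ is a power of $p$.

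**Theorem B.** *On any toroidal model $\mathfrak X$, a local system is $\mathfrak X$-semistable if and only if it is semistable at all classical points. In particular, the notion is independent of the toroidal model.*

**Theorem C (purity without a model).** *Let $X$ be a smooth quasi-compact rigid space over $K$. There is a finite set $S$ of divisorial points of $X$ such that, for every local system $\mathbb L$ on $X$, the following are equivalent.*

1. *$\mathbb L$ is semistable at the points of $S$.*
2. *$\mathbb L$ is semistable at all classical points.*
3. *$\mathbb L$ is semistable at all divisorial points.*

The set $S$ is independent of $\mathbb L$, and the conclusion holds over $K$ itself. We use neither resolution of singularities nor the relative monodromy theorems of [DMY, Du].

**Corollary D.** *Theorem C holds, with the same $S$, for "crystalline" in place of "semistable". On a toroidal model with all $\operatorname{Cl}'_x=0$, a local system is crystalline at all classical points if and only if it is crystalline at the Shilov points.*

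Regularity cannot replace log regularity in Theorem A. For $p\ge5$, consider the elliptic curve $y^2=z^3+az+b$ over the generic fibre of the regular ring $\mathbf Z_p\langle a,b\rangle/(4a^3+27b^2-p)$. It has multiplicative reduction at the unique Shilov point and additive reduction at the classical point $b=0$.

**Method.** We build a Breuil–Kisin module by intersection. The use of minimal lattices and Fitting ideals comes from [DLMS0, §4] and [DLMS, §5.2]. Those arguments need a flat Frobenius, which fails on singular toric rings. We restore flatness by passing to Cox's homogeneous coordinate ring [Cox], and its grading produces the obstruction $\operatorname{Cl}'_x$. Section 7 develops an idea of [GY]: a finite inertia action on an isocrystal can be tested at one point.

## 2. Conventions and quoted results

We use the strict absolute log prismatic site of [DLMS, Def. 2.3]. An *analytic $F$-crystal* assigns to each log prism $(A,I,M_A)$, compatibly with base change, a vector bundle on $\operatorname{Spec}A\setminus V(p,I)$ with a Frobenius that is an isomorphism away from $V(I)$.

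By [BS2, Cor. 3.8], a local system $\mathbb L$ defines a *Laurent $F$-crystal* $\mathcal L$. This is a compatible family of étale $\varphi$-modules $\mathcal L(A)$ over $A[1/I]^\wedge_p$, independent of $M_A$. We say that $\mathbb L$ is $\mathfrak X$-semistable if $\mathcal L$ extends to an analytic $F$-crystal. For semistable $\mathfrak X$, and for $\operatorname{Spf}\mathcal O_L$, this is [DLMS, Def. 3.26].

We quote the following.

**(Q1)** Analytic and Laurent $F$-crystals satisfy flat descent. They pull back compatibly along morphisms of fs log formal schemes [DLMS, Prop. 3.2, App. C].

**(Q2)** For a $p$-field $L$, a lattice in a $G_L$-representation is $\operatorname{Spf}\mathcal O_L$-semistable if and only if the representation is semistable. The extension is then a crystal of vector bundles, and it is unique and functorial [DLMS, Thm. 4.1, Cor. 3.9, Prop. 3.20].

**(Q3)** Over a semistable model, or over $\operatorname{Spf}\mathcal O_L$, forgetting the log structure is an equivalence between strict perfect log prisms and perfect prisms [DLMS, Rem. 2.5(2)].

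**(Q4)** On a semistable model $\mathfrak X$, a local system that is semistable at all classical points is $\mathfrak X$-semistable. The crystalline analogue holds on smooth models [GY, Thm. 1.1].

**(Q5)** A smooth affinoid has an étale covering by the generic fibre of an affine semistable model over a finite extension of $K$ [Te, Cor. 3.3.2].

**(Q6)** Let $A$ be a normal excellent local ring, and take an étale Galois cover of prime degree of a nonempty open $U\subset\operatorname{Spec}A$. If it ramifies along a divisor, then it ramifies on the normalization of some one-dimensional integral closed subscheme meeting $U$ [KS, Lemma 2.4].

By (Q1) and (Q2), an $\mathfrak X$-semistable local system is semistable at every point with values in a $p$-field. Likewise, semistability is preserved by extension of $p$-fields.

## 3. Toric prisms

A *chart* consists of the following data.

- A nonzero sharp fs monoid $Q$, an element $q\in Q$ on no facet, and $P=Q\oplus\mathbf N^r$. Write $\chi^a\in W[P]$ for the monomial of $a\in P$. Put $\chi=\chi^q$ and $P^+=P\setminus\{0\}$.
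- An étale $W[P]$-algebra $\mathcal P$, with a $k$-point $x$ at which $P^+$ vanishes.
- A unit $u$ of the $(p,\chi)$-adic completion $\mathfrak S$ of $\mathcal P$. We assume $\operatorname{Spec}\mathfrak S$ is connected.

Put $\theta=p-u\chi$ and $R=\mathfrak S/\theta$, with the log structure given by $Q$.

**Lemma 3.1.** *The formal scheme $\operatorname{Spf}R$ is toroidal. Every closed point of a toroidal model has an étale neighbourhood of this form, after a finite extension of $k$.*

*Proof.* At a point of $\operatorname{Spf}R$, the monomials of $Q$ vanishing there include $\chi$. The quotient by them is therefore smooth over $k$ of the expected dimension. This is log regularity, and [Ka, Thm. 11.6] identifies the log structure with $M$.

Conversely, localize so that $x$ is $k$-rational, $Q=M_{\bar x}/\mathcal O_{\bar x}^\times$ gives a chart, and $p=\bar u\chi^q$ with $\bar u$ a unit. Every element of $Q$ divides a multiple of $q$, so $q$ lies on no facet. Lift regular parameters of $\mathcal O_x/(Q^+)$ to obtain $W[P]\to R$.

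This map is unramified at $x$ modulo $p$. After shrinking, $R$ is therefore a quotient of the completion $\mathfrak S$ of an étale $W[P]$-algebra, and $\bar u$ lifts to a unit $u$. By [Ka, Thm. 3.2], the kernel of $W[[P]]\to\widehat R_x$ is generated by an element with constant term $p$. The element $\theta$ is in this kernel and has constant term $p$. So it generates the kernel at $x$, and everywhere after shrinking. ∎

Fix a chart. The ring $\mathfrak S$ is a normal noetherian domain, with Frobenius lift $\varphi(\chi^a)=\chi^{pa}$. Since $\delta(\theta)\equiv\delta(p)\bmod\chi$, the pair $(\mathfrak S,(\theta))$ is a prism. The chart $Q$, with $\delta_{\log}=0$, makes it a log prism over $R$.

The minimal primes $\mathfrak p_j$ of $(p,\chi)=(p,\theta)$ correspond to the Shilov points, with fields $L_j$. Let $\mathfrak S_j$ be the completed local ring at $\mathfrak p_j$. It is regular of dimension two, with parameters $p$ and a monomial $\varpi_j$ dividing $\chi$. It is a log prism over $\mathcal O_{L_j}=\mathfrak S_j/\theta$. Write
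$$B\langle1/\chi\rangle=B[1/\chi]^\wedge_p=B[1/\theta]^\wedge_p,\qquad O=\mathfrak S\langle1/\chi\rangle,\qquad O_j=\mathfrak S_j\langle1/\chi\rangle .$$

The facets of $P$ give an embedding $P\subset\mathbf N^d$ with $P=P^{\rm gp}\cap\mathbf N^d$ and $\mathbf Z^d/P^{\rm gp}=\operatorname{Cl}(Q)$. For a $W[P]$-algebra $B$, put
$$\widetilde B=B\otimes_{W[P]}W[T_1,\dots,T_d].$$
This ring is graded by $\operatorname{Cl}(Q)$, with degree zero part $B$. Extend Frobenius by $\varphi(T_i)=T_i^p$; it multiplies degrees by $p$. We need three elementary facts.

**(3a)** *The map $W[P]\to W[T]$ is flat wherever at most one $T_i$ vanishes. The ideal $(T_i)$ contracts to the ideal of the $i$-th toric divisor.*

Indeed, $\rho_i(P^{\rm gp})=\mathbf Z$, so each class has a representative with $i$-th coordinate zero. Hence $W[T_i,T_l^{\pm1}:l\ne i]$ is free over the localization $W[\{a\in P^{\rm gp}:\rho_i(a)\ge0\}]$ of $W[P]$. The second assertion is clear on monomials.

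**(3b)** *For $B=\mathfrak S,O,\mathfrak S_j,O_j,W[[P]],K_0[[P]]$, the map $\varphi_B$ is the base change of $\varphi_{W[P]}$. In particular it is finite, and it is finite free on $B[1/\chi]$ and on $\widetilde B$.*

For $\mathfrak S$ this holds because the relative Frobenius of an étale map is an isomorphism. The other cases follow by localization and completion.

**(3c)** *The map $\widetilde{\mathfrak S}/(p^n,\chi^a)\to\prod_j\widetilde{\mathfrak S}_j/(p^n,\chi^a)$ is injective. In particular, so is its degree zero part.*

Since $(p,\chi)$ is a regular sequence on these rings, we may take $n=a=1$. The associated primes of $k[T]/\chi$ are of the form $(T_i)$. By (3a), this ring injects into the product of its localizations at the generic points of $\operatorname{Spec}k[P]/\chi$. Now base change along the étale map $k[P]/\chi\to\mathfrak S/(p,\chi)$.

**Lemma 3.2.** *Let $B$ be a $(p,\chi)$-complete flat $\mathfrak S$-algebra, and let $B_j$ be the $(p,\chi)$-completion of $B\otimes_{\mathfrak S}\mathfrak S_j$. For a finite reflexive $\mathfrak S$-module $N$,*
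$$N\otimes B=\{m\in N\otimes B\langle1/\chi\rangle:\ \text{the image of }m\text{ lies in }N\otimes B_j\text{ for all }j\}.$$

*Proof.* Tensoring (3c) with $B$ shows that
$$0\to B\to B\langle1/\chi\rangle\times\prod B_j\to\prod B_j\langle1/\chi\rangle$$
is exact modulo each $p^n$, hence exact. Also $B_j\to B_j\langle1/\chi\rangle$ is injective. All these rings are flat over $\mathfrak S$ [St, Tag 0912]. The claim follows by writing $N$ as the kernel of a map of finite free modules. ∎

**Lemma 3.3.** *For every strict log prism $(A,I,M_A)$ over $R$, the coproduct of $A$ and $\mathfrak S$ exists and is completely faithfully flat over $A$.*

*Proof.* By [DLMS, Lemma 2.1] and the freeness of $Q^{\rm gp}$, the chart $Q\to M_{A/I}$ lifts to a chart $a\mapsto\tilde a$ of $M_A$. Extend the $\delta_{\log}$-structure to $A[Q^{\rm gp}]=\bigoplus Az^a$ by requiring $\delta_{\log}(\tilde az^a)=0$. Then $\chi^a\mapsto\tilde az^a$ is a $\delta$-map $W[Q]\to A[Q^{\rm gp}]$.

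The $(p,I)$-completion $B'$ of $\mathcal P\otimes_{W[Q]}A[Q^{\rm gp}]$ is a completely smooth $\delta$-algebra over $A$. It surjects onto $A/I$ through $z^a\mapsto1$ and $\mathcal P\to R\to A/I$. Let $B$ be the prismatic envelope of this surjection.

By [BS1, Prop. 3.13, Ex. 3.14], $B$ is completely flat over $A$. It is faithfully so, because the Hodge–Tate filtration on $B/I$ starts with $A/I$ and has projective graded pieces [BS1, Ex. 7.9].

Suppose a log prism $C$ receives maps from $A$ and $\mathfrak S$. The two lifts of $a\in Q$ to $M_C$ differ by a unique element $z^a\in1+IC$. This gives a $\delta$-map $B'\to C$, which extends uniquely to $B$. So $B$ is the coproduct. ∎

By (Q1), crystals on a chart are therefore objects over $\mathfrak S$ with descent data over the self-coproducts $\mathfrak S^{(1)},\mathfrak S^{(2)}$. These rings are flat over $\mathfrak S$ through each projection [St, Tag 0912].

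**Corollary 3.4.** *On a toroidal model, the functor from analytic to Laurent $F$-crystals is fully faithful. Hence $\mathfrak X$-semistability is étale local on $\mathfrak X$.*

*Proof.* Work on a chart. The global sections of $\mathcal E(\mathfrak S)$ form a finite reflexive module $N$. By flat base change, $N\otimes\mathfrak S_j$ is the value at $\mathfrak S_j$ of the pullback of $\mathcal E$ to $\mathcal O_{L_j}$.

By (Q2), a morphism of Laurent crystals respects these lattices. By Lemma 3.2 it respects the modules $N$. It is compatible with Frobenius and descent data, because $N\otimes B\subset N\otimes B\langle1/\chi\rangle$ for $B=\mathfrak S,\mathfrak S^{(1)}$. Local extensions of a Laurent crystal are thus unique, and they glue by (Q1). ∎

## 4. Gluing lattices

**Proposition 4.1.** *Let $\mathcal M$ be a projective $O$-module of rank $e$ with an isomorphism $\varphi^*\mathcal M\cong\mathcal M$. Let $\mathfrak M_j\subset\mathcal M_j:=\mathcal M\otimes_OO_j$ be free $\mathfrak S_j$-modules such that*
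$$\mathfrak M_j\otimes O_j=\mathcal M_j,\qquad\varphi^*\mathfrak M_j[1/\theta]=\mathfrak M_j[1/\theta].$$
*Then $\mathfrak M=\{m\in\mathcal M:m\in\mathfrak M_j\text{ for all }j\}$ is a finite reflexive $\mathfrak S$-module, and*
$$\mathfrak M\otimes O=\mathcal M,\qquad\mathfrak M\otimes\mathfrak S_j=\mathfrak M_j,\qquad(\varphi^*\mathfrak M)^{\vee\vee}[1/\theta]=\mathfrak M[1/\theta].\tag{4.1}$$

*Proof.* Multiplying the Frobenius of $\mathcal M$ by a power of $\theta$, we may assume $\theta^h\mathfrak M_j\subset\varphi^*\mathfrak M_j\subset\mathfrak M_j$ for some $h\ge1$. Put $\mathcal C=\prod\mathcal M_j/\mathfrak M_j$. This module is $p$-torsion free and $p$-adically separated. For an $\mathfrak S$-algebra $B$, put
$$H(B)=\ker(\mathcal M\otimes_{\mathfrak S}B\to\mathcal C\otimes_{\mathfrak S}B).$$
Then $\mathfrak M=H(\mathfrak S)=\varprojlim H(\mathfrak S/p^n)$.

Suppose $B$ has a compatible *flat* Frobenius. By (3b), $\varphi^*H(B)$ is the same kernel formed with $\varphi^*\mathfrak M_j$ in place of $\mathfrak M_j$. Therefore
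$$\theta^hH(B)\subset\varphi^*H(B)\subset H(B).\tag{4.2}$$

*Step 1: finiteness modulo $p^n$.* Put $H_n=H(\widetilde{\mathfrak S}/p^n)$. It is graded, with degree zero part $H(\mathfrak S/p^n)$. Since $\mathcal C/p^n$ is $\chi$-power torsion, $H_n[1/\chi]=\mathcal M\otimes\widetilde{\mathfrak S}/p^n$.

Choose generators $\lambda_1,\dots,\lambda_s$ of the dual of $\mathcal M/p^n$. After multiplying them by a power of $\chi$, they send each $\mathfrak M_j/p^n$ into $\mathfrak S_j/p^n$. By (3c), they embed $H_n$ in $(\widetilde{\mathfrak S}/p^n)^s$ and $H(\mathfrak S/p^n)$ in $(\mathfrak S/p^n)^s$. So both modules are finitely generated over their respective rings.

*Step 2: minimal lattices.* Let $\mathcal A_n$ be the set of $\widetilde{\mathfrak S}$-submodules $N\subset H_n$ with $N[1/\chi]=H_n[1/\chi]$ and $\theta^hN\subset\varphi^*N$. By (3b) and (4.2), it contains $H_n$.

For $N\in\mathcal A_n$, let $a\ge0$ be minimal with $\chi^aH_n\subset N$. Modulo $p^n$, the element $\theta$ divides $\chi^n$. Hence
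$$\chi^{a+hn}\varphi^*H_n\subset\chi^{hn}N\subset\varphi^*N.$$
With $a'=\lceil(a+hn)/p\rceil$, this gives $\varphi^*(\chi^{a'}H_n)\subset\varphi^*N$. Faithful flatness yields $a\le a'$, so $a\le hn+1$.

Since $\varphi$ is finite free on $\widetilde{\mathfrak S}$, the functor $\varphi^*$ commutes with intersections. Thus $\mathcal A_n$ has a smallest member $H_n^\circ$, and it contains $\chi^{hn+1}H_n$. The image of $H^\circ_{n+1}$ in $H_n$ belongs to $\mathcal A_n$, so it contains $H_n^\circ$.

Consequently every element of $\chi^{h+1}H_1$ lifts to $\varprojlim H_n$. Taking degree zero components, every element of $\chi^{h+1}H(\mathfrak S/p)$ lifts to $\mathfrak M$.

*Step 3: finiteness and reflexivity.* Since $\mathcal C$ is $p$-torsion free, we obtain
$$\chi^{h+1}H(\mathfrak S/p)\subset\mathfrak M/p\subset H(\mathfrak S/p).$$
The module $\mathfrak M$ is $p$-adically separated, so it is finitely generated. The map $\mathfrak M\otimes O\to\mathcal M$ is an isomorphism modulo $p$. Its target is $p$-torsion free, so it is an isomorphism.

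It follows that $\mathfrak M^{\vee\vee}\subset\mathcal M$. The map $\mathfrak M\otimes\mathfrak S_j\to\mathfrak M_j$ extends to the double dual, since $\mathfrak M_j$ is free. By the definition of $\mathfrak M$, we get $\mathfrak M^{\vee\vee}=\mathfrak M$.

*Step 4: the Shilov lattices.* The module $\mathfrak M\otimes\mathfrak S_j$ is reflexive, hence free. It is a submodule of $\mathfrak M_j$ spanning $\mathcal M_j$. Let $f$ be the determinant of this inclusion; then $p\nmid f$.

Frobenius is flat on the regular local ring $\mathfrak S_{\mathfrak p_j}$. So (4.2) for this ring gives $\varphi(f)=v\theta^sf$, with $v$ a unit and $s\in\mathbf Z$. Comparing orders along $\varpi_j$ shows $\varpi_j\nmid f$. Modulo $\varpi_j$ we have $\theta=p$, and $\varphi$ preserves $p$-adic valuations, so $s=0$. Modulo $p$ we now have $f^p=vf$, so $f$ is a unit.

Finally, $(\varphi^*\mathfrak M)^{\vee\vee}$ has base changes $\mathcal M$ and $\varphi^*\mathfrak M_j$. By Lemma 3.2 it lies between $\theta^h\mathfrak M$ and $\mathfrak M$. ∎

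## 5. Local freeness

Keep this module $\mathfrak M$. Let $\mathfrak o$ be the kernel of the map $\mathfrak S\to W[[P]]\to W$ killing $P^+$. This prime has residue characteristic zero, and $\theta\notin\mathfrak o$.

**Lemma 5.1.** *If $\operatorname{Cl}'_x=0$, then $\mathfrak M$ is free at $\mathfrak o$.*

*Proof.* Let $A=K_0[[P]]$ be the completion at $\mathfrak o$, and put $N=\mathfrak M\otimes A$. The module $N$ is reflexive, hence free in codimension at most one. The finite injective endomorphism $\varphi$ of the normal domain $A$ preserves heights. So by (4.1), $\varphi^*N\to N$ is an isomorphism in codimension at most one.

The ring $\widetilde A\subset K_0[[T]]$ is a domain. It is regular, because $K_0[P]\to A$ is a regular homomorphism. A height one prime of $\widetilde A$ contains at most one $T_i$. By (3a) it contracts to a prime of height at most one in $A$.

Let $\widetilde N=(N\otimes_A\widetilde A)^{\vee\vee}$, a finite graded module. Its degree zero part is torsion free, contains $N$, and agrees with $N$ in codimension one. So it equals $N$. Since $\varphi$ is flat on $\widetilde A$, the preceding remarks give
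$$\varphi^*\widetilde N\cong\widetilde N .$$

The nonzero Fitting ideal $J=\operatorname{Fit}_e\widetilde N$ therefore satisfies $J=\varphi(J)\widetilde A$. Put $\mathfrak m=(T_1,\dots,T_d)$. If $J\subset\mathfrak m$, then $J\subset\mathfrak m^{p^n}$ for all $n$, which is impossible. So $\widetilde N$ is free at $\mathfrak m$.

Every proper homogeneous ideal lies in $\mathfrak m$. Thus a finite graded module vanishing at $\mathfrak m$ is zero. Homogeneous lifts of a homogeneous basis of $D=\widetilde N/\mathfrak m\widetilde N$ therefore form a basis of $\widetilde N$.

Frobenius is bijective on the $K_0$-vector space $D$ and multiplies degrees by $p$. So multiplication by $p$ permutes the finite set of degrees occurring in $D$. Each degree is then killed by some $p^a-1$ with $a\ge1$, and lies in $\operatorname{Cl}'_x=0$. Hence $\widetilde N$ has a basis in degree zero, and $N$ is free. ∎

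**Lemma 5.2.** *Suppose $\mathfrak M$ is free at $\mathfrak o$. After shrinking the chart around $x$, it is locally free outside $V(p,\theta)$.*

*Proof.* The ideal $J=\operatorname{Fit}_e\mathfrak M$ defines the non-free locus. Since $JO=O$, it contains an element $\chi^a+pf$. It therefore suffices to show that $JW[[P]]$ contains a power of $p$.

Call a homomorphism $z:W[[P]]\to\mathcal O_{\overline K}$ a *point* if its restriction to $W$ is an integer power of Frobenius. Every maximal ideal of $W[[P]][1/p]$ comes from a point. Since $\varphi$ is finite and injective, every point is $z'\circ\varphi$ for some point $z'$. Let $Z$ be the set of points killing $J$. From (4.1) we get two rules.

1. If $z(\theta)\ne0$ and $z\in Z$, then $z\circ\varphi\in Z$. Otherwise $\varphi^*\mathfrak M$, and hence $\mathfrak M$, would be free at $z$.
2. If $z(\theta\chi)\ne0$ and $z\circ\varphi\in Z$, then $z\in Z$. Indeed, $\varphi$ is flat at $z$ by (3b). So $\varphi^*\mathfrak M\cong\mathfrak M$ there, and freeness descends.

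Suppose $z\in Z$. By hypothesis some $g\in J$ has nonzero constant term $g(0)$. For large $n$ we have $|z(\varphi^ng)|=|g(0)|$, so $z\circ\varphi^n\notin Z$. Let $z_0$ be the last point of this orbit that lies in $Z$. Rule 1 gives $z_0(\theta)=0$, so $|z_0(\chi)|=|p|$.

Choose points $z_n$ with $z_n\circ\varphi=z_{n-1}$. Then $|z_n(\chi)|=|p|^{1/p^n}$, so $z_n(\theta\chi)\ne0$ for $n\ge1$. By Rule 2, all $z_n$ lie in $Z$. But $z_n(\chi^a+pf)\ne0$ once $p^n>a$. This contradiction shows that $Z$ is empty. ∎

## 6. Proofs of Theorems A and B

Let $\mathbb L$ be semistable at the Shilov points of a chart. By (Q2), it has crystals $\mathcal E_j$ over $\mathcal O_{L_j}$. Apply Proposition 4.1 to $\mathcal M=\mathcal L(\mathfrak S)$ and $\mathfrak M_j=\mathcal E_j(\mathfrak S_j)$ to obtain $\mathfrak M$. By Lemma 3.2, its formation commutes with shrinking the chart.

**Proposition 6.1.** *If $\mathfrak M$ is free at $\mathfrak o$, then $\mathbb L$ is $\mathfrak X$-semistable near $x$.*

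*Proof.* By Lemma 5.2 and (4.1), we may assume that $\mathfrak M$ is a vector bundle outside $V(p,\theta)$ with $\varphi^*\mathfrak M[1/\theta]=\mathfrak M[1/\theta]$. It remains to construct a descent datum.

Let $p_1,p_2:\mathfrak S\to B=\mathfrak S^{(1)}$ be the two projections. The ring $B_j$ of Lemma 3.2 is the completed localization of $B$ along $R/p\to(R/p)_{\mathfrak p_j}$. It is the same for both projections, since they induce the same map $R\to B/\theta$. It is a log prism over $\mathcal O_{L_j}$, so
$$\mathfrak M\otimes_{p_i}B_j=\mathcal E_j(B_j)\qquad(i=1,2).$$

By Lemma 3.2, both $p_1^*\mathfrak M$ and $p_2^*\mathfrak M$ equal
$$\{m\in\mathcal L(B):m\in\mathcal E_j(B_j)\text{ for all }j\}.$$
The descent isomorphism of $\mathcal L$ thus restricts to $p_1^*\mathfrak M\cong p_2^*\mathfrak M$. The cocycle condition and Frobenius compatibility are inherited from $\mathcal L$, by the injectivity in Lemma 3.2. ∎

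**The Kummer cover.** Put $G=\operatorname{Cl}'_x$ and $n=|G|$. Let $P'\subset\mathbf N^d$ consist of the elements whose class lies in $G$. Then $P'=Q'\oplus\mathbf N^r$, with $P'^{\rm gp}/P^{\rm gp}=G$ and $\operatorname{Cl}(Q')=\operatorname{Cl}(Q)/G$.

The $G$-graded ring $\mathfrak S'=\mathfrak S\otimes_{W[P]}W[P']$, with the same $\theta$, is again a chart. It gives a finite Kummer étale cover $f:\mathfrak X'\to\operatorname{Spf}R$ of degree $n$. There is a single point $x'$ above $x$, and $\operatorname{Cl}'_{x'}=0$. Over the generic fibre and at the Shilov points, $f$ extracts roots of order prime to $p$ of units, so it is étale there.

**Test points.** Let $\bar w:G\to\mathbf Z/n$ be a homomorphism. Lift it to $w:P'^{\rm gp}\to\mathbf Z$. Adding a large multiple of $n\sum\rho_i$, we may assume $w>0$ on $P'^+$. Define
$$\lambda:\mathfrak S'\to W[[P']]\to W[[s]],\qquad\chi^a\mapsto s^{w(a)}.$$
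It sends $\mathfrak S$ into $W[[s^n]]$, and $\lambda(\theta)=p-\lambda(u)s^{w(q)}$. Hence
$$\mathcal O_L=W[[s^n]]/\lambda(\theta)\ \subset\ \mathcal O_{L'}=W[[s]]/\lambda(\theta)$$
are discrete valuation rings, finite over $W$, with uniformizers $s^n$ and $s$. We obtain an $\mathcal O_L$-point of $\operatorname{Spf}R$ and a lift to an $\mathcal O_{L'}$-point of $\mathfrak X'$. With $\varphi(s)=s^p$, the map $\lambda$ and its restriction to $\mathfrak S$ are maps of log prisms over these points.

*Proof of Theorem A.* The implication 1 ⇒ 2 follows from Lemma 5.1, Proposition 6.1 and Corollary 3.4. Applying the first two at $x'$ proves the last assertion of the theorem. The implication 2 ⇒ 3 is trivial.

Suppose $G\ne0$, and take $\mathbb L=f_*\mathbf Z_p$. It is unramified, hence semistable, at the Shilov points. Choose $\bar w\ne0$. The $L'$-point above is not defined over $L$, and $L'/L$ is totally ramified. So $\mathbb L$ is ramified at the $L$-point. A ramified representation with finite image is not semistable, so statement 3 fails. ∎

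*Proof of Theorem B.* Assume $\mathbb L$ is semistable at all classical points. By Proposition 7.3 below, whose proof does not use Theorem B, it is semistable at the Shilov points. By Proposition 6.1 and Corollary 3.4, it suffices to show that $\mathfrak M$ is free at $\mathfrak o$ on every chart.

The module attached to $f^*\mathbb L$ is $\mathfrak M'=H(\mathfrak S')$. It is $G$-graded, with degree zero part $\mathfrak M$. By Lemma 5.1 it is free at the unique prime above $\mathfrak o$. After shrinking, it underlies the analytic $F$-crystal of $f^*\mathbb L$. Let $D'=\mathfrak M'\otimes_{\mathfrak S'}K_0$ be its $G$-graded fibre at that prime.

Fix $\bar w$. At the corresponding $L$-point, $\mathbb L$ is semistable. Let $\mathfrak M_L$ be the value of its crystal on $W[[s^n]]$. Uniqueness in (Q2), applied over $L'$, gives
$$\lambda^*\mathfrak M'[1/p]=\mathfrak M_L\otimes_{W[[s^n]]}W[[s]][1/p]$$
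inside $\mathcal L(W[[s^n]])\otimes_{W[[s^n]]}W[[s]][1/p]$. Both sides are graded submodules for the $\mathbf Z/n$-grading by powers of $s$. Reducing modulo $s$ shows that $\bar w$ kills every degree occurring in $D'$.

As $\bar w$ is arbitrary, $D'$ is concentrated in degree zero. So $\mathfrak M'_{\mathfrak o}$ has an $\mathfrak S'_{\mathfrak o}$-basis in $\mathfrak M$. Taking degree zero parts, this is an $\mathfrak S_{\mathfrak o}$-basis of $\mathfrak M_{\mathfrak o}$. ∎

## 7. Purity without a model

### The inertia criterion

Let $L$ be a $p$-field with residue field $\kappa$, completed algebraic closure $C$, and inertia group $I_L$. Let $\Lambda$ be a $G_L$-lattice such that $V=\Lambda[1/p]$ is semistable over a finite Galois extension $L'$. Let $\mathcal E'$ be its crystal over $\mathcal O_{L'}$.

By (Q2) and (Q3), the module $M(\Lambda)=\mathcal E'(A_{\inf})\subset\Lambda\otimes W(C^\flat)$ is independent of $L'$ and stable under $G_L$. Put
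$$\tau(\Lambda)=M(\Lambda)\otimes_{A_{\inf}}W(\bar\kappa)[1/p]=\mathcal E'(W(\bar\kappa))[1/p].$$
The group $I_L$ acts linearly on this space, and $I_{L'}$ acts trivially.

**Lemma 7.1.** *The representation $V$ is semistable if and only if $I_L$ acts trivially on $\tau(\Lambda)$.*

*Proof.* Only "if" needs proof. Fix a Cohen ring $\mathcal O_{L_0}\subset\mathcal O_L$. We use the period rings of [DLMS, §4.1], and put $OB^+_{\rm st}=OB^+_{\rm cris}[\log[p^\flat]]$. The horizontal subrings $B^+_{\rm cris},B^+_{\rm st},B_{\rm st}$ depend only on $C$, and $OB_{\rm st}^{G_L}=L_0$. We recall three standard facts.

(a) By Dwork's trick, non-logarithmic $F$-isocrystals on $\mathcal O_L/p$ and on $\kappa$ are equivalent [DLMS, Rem. B.20]. They correspond to $(\varphi,\nabla)$-modules $D$ over $L_0$. Pullback along a finite purely inseparable extension of $\kappa$ is an equivalence, since a power of Frobenius factors through it.

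(b) Let $E$ correspond to $D$, and put $E^+=E(A_{\rm cris})$. The crystal property gives an equivariant horizontal isomorphism $E^+\otimes OB^+_{\rm cris}=D\otimes_{L_0}OB^+_{\rm cris}$. Hence $V$ is semistable if and only if there are such an $E$ and a $G_L$-equivariant isomorphism
$$\beta:E^+\otimes B_{\rm st}\cong V\otimes B_{\rm st}.$$
For "only if", take $D=D_{\rm st}(V)$ and pass to horizontal sections.

(c) For this choice of $D$, we have $\beta(E^+\otimes B^+_{\rm st})=M(\Lambda)\otimes_\varphi B^+_{\rm st}$. This is the horizontal part of the comparison $M(\Lambda)\otimes_\varphi OB^+_{\rm st}=D_{\rm st}(V)\otimes OB^+_{\rm st}$; see [DLMS, Rem. 3.41(2), Prop. 3.42, proof of Prop. 4.2].

Semistability descends along unramified extensions, by Hilbert 90. So we may assume $G_L=I_LG_{L'}$; then the residue extension is purely inseparable. Let $E'$, $D'$ and $\beta$ be attached to $V$ over $L'$. By (a), $E'$ is the pullback of an $F$-isocrystal $E$ on $\mathcal O_L/p$.

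Now $G_L$ acts on $E^+\otimes B^+_{\rm st}$ in two ways: through $E$, and through $\beta$ and (c). The two actions agree on the normal subgroup $G_{L'}$. For $g\in I_L$, their ratio $c(g)$ is linear and commutes with $G_{L'}$. By (b) over $L'$, it lies in $\operatorname{End}_{L_0'}(D')$.

The map $A_{\inf}\to W(\bar\kappa)$ extends equivariantly to $\nu:B^+_{\rm st}\to W(\bar\kappa)[1/p]$, with $\nu(\log[p^\flat])=0$. After base change along $\nu$, the first action of $g$ is trivial because $g$ fixes $\bar\kappa$. The second is its action on $\varphi^*\tau(\Lambda)$, which is trivial by hypothesis.

This base change is $D'\otimes_{L'_0}W(\bar\kappa)[1/p]$, so $c(g)=1$. Thus $\beta$ is $G_L$-equivariant, and (b) shows that $V$ is semistable. ∎

### Rigidity of inertia

Let $\mathfrak Y,\mathfrak Z$ be affine semistable models over finite extensions of $K$, with generic fibres $Y,Z$. Suppose we are given $f:Y\to X$ over $K$ and $p_1,p_2:\mathfrak Z\to\mathfrak Y$ over $\mathcal O_K$, with $fp_1=fp_2$.

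A *loop* is a triple $(x,g,z)$, where $x$ is a point of $X$ with values in a $p$-field $L$, $g\in I_L$, and $z\in Z(\overline L)$ lies over $x$ and satisfies $p_2z=g\,p_1z$. It has a specialization $\bar z\in\mathfrak Z(\bar\kappa)$, and $p_1\bar z=p_2\bar z$.

Assume that $f^*\mathbb L$ is $\mathfrak Y$-semistable. Then $\mathbb L_x$ is potentially semistable for every loop. The *order* of the loop is the order of $g$ on $\tau(\mathbb L_x)$. The loop is *trivial* if its order is one.

**Lemma 7.2.** *Let $\Sigma\subset\mathfrak Z_{\rm red}$ be an integral closed subscheme and let $n\ge1$. Suppose that a dense set of points of $\Sigma$ are specializations of loops of order dividing $n$. If one loop specializing into $\Sigma$ is trivial, then all such loops are trivial.*

*Proof.* By density, $p_1=p_2$ on $\Sigma$. Let $A$ be the perfection of the coordinate ring of $\Sigma$, and let $\mathcal E$ be the crystal of $f^*\mathbb L$. By Corollary 3.4, the identity of local systems extends to $\alpha:p_2^*\mathcal E\cong p_1^*\mathcal E$.

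Using (Q3), evaluate on the perfect prism $(W(A),(p))$. We obtain an automorphism $\alpha_\Sigma$ of a finite projective $W(A)[1/p]$-module.

Take a loop specializing into $\Sigma$, and put $y=p_1z$. The automorphism $g$ of $A_{\inf}$ induces a semilinear map $\mathcal E(A_{\inf},y)\to\mathcal E(A_{\inf},gy)$. Composing with $\alpha$ at $z$ gives the action of $g$ on $M(\mathbb L_x)[1/p]$, as one sees inside $\mathbb L_x\otimes W(C^\flat)[1/p]$. Since $g$ fixes $W(\bar\kappa)$, its action on $\tau(\mathbb L_x)$ is the fibre of $\alpha_\Sigma$ at $\bar z$.

The ring $W(A)$ embeds in the product of the rings $W(\bar\kappa)$ over the given dense set. So $\alpha_\Sigma^n=1$. The image of the idempotent $1-n^{-1}\sum_{i=0}^{n-1}\alpha_\Sigma^i$ is a finite projective module over the domain $W(A)[1/p]$. If one of its fibres vanishes, it is zero. ∎

**Proposition 7.3.** *Let $X$ be smooth. If $\mathbb L$ is semistable at all classical points, then it is semistable at every divisorial point $\xi$.*

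*Proof.* We may assume that $X$ has an affine model $\operatorname{Spf}R$ with $\xi$ as its only Shilov point. Let $L$ be the field of $\xi$. By Epp's theorem [Ep], there is a finite Galois extension $K'/K$ such that the normalization of $R\otimes\mathcal O_{K'}$ has generically reduced special fibre. After shrinking $\operatorname{Spf}R$, this normalization is smooth over $\mathcal O_{K'}$.

Let $\mathfrak Y=\operatorname{Spf}R'$ be a connected component. Its special fibre $\Sigma$ is irreducible; let $L'$ be its Shilov field. The cover $Y\to X$ is finite étale and Galois, with group $\Gamma=\operatorname{Gal}(L'/L)$. By (Q4), $\mathbb L|_Y$ is $\mathfrak Y$-semistable. So $I_L$ acts on $\tau(\mathbb L_\xi)$ through the inertia subgroup of $\Gamma$.

Let $\gamma\ne1$ be an element of this subgroup whose order is a power of a prime $\ell$. The extension $R'^{\langle\gamma\rangle}\subset R'^{\langle\gamma^\ell\rangle}$ has degree $\ell$ and is ramified along the special fibre. Apply (Q6) to a localization of $R'^{\langle\gamma\rangle}$ at a maximal ideal, with $U$ the locus $p\neq0$.

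We obtain a classical point at which this extension ramifies. The inertia group in $\langle\gamma\rangle$ of a point $y\in Y$ above it is not contained in $\langle\gamma^\ell\rangle$. Hence it contains $\gamma$.

Now take $\mathfrak Z=\mathfrak Y$, $p_1=\mathrm{id}$ and $p_2=\gamma$. The point $y$ gives a loop at a classical point of $X$, which is trivial by hypothesis. A lift of $\gamma$ to $I_L$ gives a loop of finite order specializing to the generic point of $\Sigma$. By Lemma 7.2, $\gamma$ acts trivially on $\tau(\mathbb L_\xi)$.

Elements of prime power order generate the inertia subgroup of $\Gamma$. Lemma 7.1 completes the proof. ∎

*Proof of Theorem C.* The implication 2 ⇒ 3 is Proposition 7.3, and 3 ⇒ 1 is trivial. We construct $S$ and prove 1 ⇒ 2. We may assume that $X$ is affinoid.

By (Q5), choose étale coverings $f:Y\to X$ and $Z\to Y\times_XY$ with affine semistable models $\mathfrak Y,\mathfrak Z$. These models are given by the rings of power-bounded functions. So the two projections extend to $p_1,p_2:\mathfrak Z\to\mathfrak Y$. Let $n_0$ bound the sizes of the geometric fibres of $f$, and put $n=n_0!$.

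Call a loop *classical* if $x$ is a classical point and $L$ is its residue field. By surjectivity, every pair consisting of a classical point $x$ and an element $g\in I_L$ extends to a classical loop.

Let $\Sigma_1,\dots,\Sigma_t$ be the irreducible components of the Zariski closure of the specializations of all classical loops. For each $i$, choose a classical loop specializing into $\Sigma_i$, at a point $x_i\in X$. Since $X$ is smooth, $x_i$ has a neighbourhood isomorphic to a closed unit polydisc over its residue field. Let $\xi_i$ be the Gauss point of this polydisc.

Let $S$ consist of $\xi_1,\dots,\xi_t$ and the images of the Shilov points of $\mathfrak Y$. These images are divisorial. Indeed, divisorial points are the rank one points whose residual transcendence degree equals the local dimension [BH, §2], and étale maps preserve this condition. No choice so far depends on a local system.

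Suppose $\mathbb L$ is semistable at $S$. By Theorem A, $f^*\mathbb L$ is $\mathfrak Y$-semistable, and $\mathbb L$ is semistable at each $x_i$. So the chosen loops are trivial.

For any classical loop, $g^n$ fixes $p_1z$. It therefore lies in the inertia group of a field over which $\mathbb L_x$ is semistable. Hence every classical loop has order dividing $n$. By Lemma 7.2, every classical loop is trivial. By Lemma 7.1, $\mathbb L$ is semistable at every classical point. ∎

*Proof of Corollary D.* A semistable representation that is potentially crystalline is crystalline, since its monodromy operator vanishes. We also use [Guo, Thm. D]: on a regular model, a local system that is crystalline at the Shilov points is crystalline, and in particular is so at all classical points.

Suppose $\mathbb L$ is crystalline at $S$. Theorem C makes it semistable at all classical points. Guo's theorem, applied to the regular model $\mathfrak Y$ above, makes it potentially crystalline there.

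Conversely, suppose $\mathbb L$ is crystalline at all classical points. At a divisorial point it is semistable by Proposition 7.3. It is potentially crystalline there by (Q4), applied to the smooth model in the proof of that proposition.

Finally, let $\mathfrak X$ be toroidal with all $\operatorname{Cl}'_x=0$, and let $\mathbb L$ be crystalline at its Shilov points. By Theorem A, it is semistable at all classical points. On a chart, the $p$-completion of $\widetilde R$ is regular: at a closed point, its quotient by the $T_i$ vanishing there is smooth over $k$ of the expected dimension. By (3a), its Shilov points lie over those of $R$.

Every point $R\to\mathcal O_{\overline K}$ lifts to $\widetilde R$. Indeed, the valuation it induces on $Q$ is a nonnegative rational combination of $\rho_1,\dots,\rho_m$. Choose $T_1,\dots,T_m$ with these coefficients as valuations. The remaining discrepancy is a character $Q^{\rm gp}\to\mathcal O_{\overline K}^\times$, which extends to $\mathbf Z^m$ by divisibility. Guo's theorem now shows that $\mathbb L$ is potentially crystalline, hence crystalline, at every classical point. ∎
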